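\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,bbm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BQ}{\mathbb{B}_Q}
\newcommand{\Bqt}{\mathbb{B}_{q,t}}
\newcommand{\e}{\mathbbm{1}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
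\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\pr}{pr}
\newcommand{\newword}[1]{\emph{\textbf{#1}}}

\title{The double Dyck path algebra of a quiver and the $K$-theoretic Hall algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define a double Dyck path algebra $\BQ$ for every quiver $Q$, allowing loops and multiple arrows. It is built from KLR algebras and raising and lowering operators subject to explicit local relations, and it recovers $\Bqt$ for the Jordan quiver. We prove that $\BQ$ acts on the equivariant $K$-theory of parabolic quiver varieties, and that its spherical subalgebra is the nilpotent $K$-theoretic Hall algebra of the preprojective algebra of $Q$. The isomorphism holds over the integers, without localization, and for every choice of torus. After localization it realizes the positive halves of quantum loop and quantum toroidal algebras as spherical subalgebras.
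\end{abstract}

\maketitle

\section{Introduction}

This paper extends the \emph{double Dyck path algebra} to an arbitrary quiver and identifies its spherical subalgebra with a \emph{$K$-theoretic Hall algebra}.

The \newword{double Dyck path algebra} $\Bqt$ grew out of the proof of the shuffle conjecture \cite{CM}. Carlsson, Gorsky and Mellit \cite{CGM} made it act on the $K$-theory of parabolic flag Hilbert schemes. Gonz\'alez, Gorsky and Simental \cite{GGS1} then proved that, over $\C(q,t)$, its spherical subalgebra $\e_0\Bqt\e_0$ is the positive half of the elliptic Hall algebra. In \cite[Section 1.3]{GGS1} they ask for analogues of $\Bqt$ in other Dynkin types, for an integral version, and for a way to lift modules from the spherical subalgebra.

The \newword{$K$-theoretic Hall algebra} of a quiver $Q$ is the equivariant $K$-theory of the stack of modules over its preprojective algebra \cite{SV,YZ}. For the Jordan quiver its localization is again the positive half of the elliptic Hall algebra. We work with the nilpotent version $\cA_Q$, an algebra over
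\[
\Bbbk=\Z[\hbar^{\pm1},q_e^{\pm1}: e\text{ an arrow of }Q].
\]
Over the fraction field of $\Bbbk$, Negu\c{t}, Sala and Schiffmann \cite{NSS} presented this algebra by quadratic and cubic relations. For smaller tori the localized algebra can need relations of higher degree \cite{NSS,N3}. Less is known before localization. Varagnolo and Vasserot \cite{VV} identified the algebra with Lusztig's form over $\mathbb{Q}[q^{\pm1}]$ in finite and affine types other than $A_1^{(1)}$. Negu\c{t} \cite{N2} described the semi-nilpotent variant for the Jordan quiver as a shuffle algebra. We know of no earlier description of $\cA_Q$ by generators and relations that covers all quivers.

\subsection{The Algebra $\BQ$}

Let $I$ be the vertex set of $Q$. The $\Bbbk$-algebra $\BQ$ has an idempotent $\e_{\bj}$ for each word $\bj\in I^k$, $k\ge0$. We call $k$ the \emph{level} and write $0$ for the empty word. The generators are:
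\begin{itemize}
\item a KLR algebra at each level, with dots $z_r^{\pm1}$ and crossings $\tau_r$;
\item arrows $d_+^i$, which add the letter $i$ at the start of a word;
\item arrows $d_-^j$, which delete the letter $j$ from the end of a word;
\item arrows $\varphi^{ij}$, which do both at once.
\end{itemize}
The relations are listed in Definition \ref{def: BQ}. Each of them adds at most two letters and deletes at most two, whatever the quiver.

\begin{theorem}\label{thm: jordan}
For the Jordan quiver, with $q_e=q$ and $\hbar=qt$, we have $\BQ\otimes_\Bbbk\C(q,t)\simeq\Bqt$.
\end{theorem}

Let $\Lambda_{\bj}$ be the stack of nilpotent preprojective modules with a flag of type $\bj$, and let $\mathfrak M_{\bj}(\mathbf f)$ be the corresponding parabolic quiver variety with framing $\mathbf f$. Both are defined in Section \ref{sec: stacks}.

\begin{theorem}\label{thm: action}
The algebra $\BQ$ acts on $\bigoplus_{\bj}K(\Lambda_{\bj})$, and on $\bigoplus_{\bj}K(\mathfrak M_{\bj}(\mathbf f))$ for every $\mathbf f$.
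\end{theorem}

\begin{remark}
In \cite{GGS2} the authors of \cite{GGS1} introduce \emph{split} parabolic quiver varieties and announce an algebra $\Bqt(Q)$. They conjecture that it acts on the $K$-theory of these varieties, announce a proof in many cases including that of isolated fixed points, and plan to compare its spherical subalgebra with the Hall algebra. Their definition is not given there, so we cannot compare it with ours. If $Q$ has no loops, orient it acyclically. The split varieties with full flags are then the $\mathfrak M_{\bj}(\mathbf f)$ for the words $\bj$ in which no arrow goes from a later letter to an earlier one. So Theorem \ref{thm: action} gives an action of an idempotent truncation of $\BQ$ on their $K$-theory, with no hypothesis on fixed points.
\end{remark}

\subsection{The Spherical Subalgebra}

Call a path in $\BQ$ \newword{special} if it starts at the empty word and is a product of arrows $z_1^md_+^i$ ($m\in\Z$) and $\varphi^{ii}$. The lazy path $\e_0$ is allowed. Our main result is the following.

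\begin{theorem}\label{thm: main}
Let $Q$ be any quiver.

a) For every word $\bj$, acting on $1\in K(\Lambda_0)$ gives an isomorphism $\e_{\bj}\BQ\e_0\simeq K(\Lambda_{\bj})$.

b) For the empty word this is an isomorphism of $\Bbbk$-algebras $\e_0\BQ\e_0\simeq\cA_Q$.

c) The special paths form a basis of $\BQ\e_0$ as a right $\e_0\BQ\e_0$-module.
\end{theorem}

Write $\TT$ for the torus with representation ring $R(\TT)=\Bbbk$.

\begin{corollary}\label{cor: main}
a) For every closed subgroup $\TT'\subset\TT$, including the trivial one, the $\TT'$-equivariant nilpotent Hall algebra is the spherical subalgebra of $\BQ\otimes_\Bbbk R(\TT')$.

b) Over the fraction field of $\Bbbk$, the algebra $\e_0\BQ\e_0$ becomes the quantum loop group $\mathbf U_Q^+$ of \cite{NSS}, after the product is rescaled by the bicharacter \eqref{eq: bichar}.

c) The functor $\BQ\e_0\otimes_{\cA_Q}-$ is exact and lifts every $\cA_Q$-module to a $\BQ$-module.
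\end{corollary}

For Dynkin and affine quivers, the algebras in (b) are the positive halves of quantum loop and quantum toroidal algebras. For the Jordan quiver, (b) gives a new proof of the theorem of \cite{GGS1} quoted above, and Theorem \ref{thm: main} refines it to an integral statement about the nilpotent commuting stack.

We prove Theorems \ref{thm: action} and \ref{thm: main} in three steps.

In the {\bf first step} (Section \ref{sec: relations}) we construct the action. Each relation reduces to an identity in the $K$-theory of a small local model, and we show that this group embeds in a Laurent polynomial ring.

The {\bf second step} is the recursion
\begin{equation}\label{eq: recursion}
K(\Lambda_{i\bj})=\bigoplus_{m\in\Z}z_1^md_+^iK(\Lambda_{\bj})\ \oplus\ \varphi^{ii}K(\Lambda_{\bj i}).
\end{equation}
It holds because the obstruction space of the correspondence $d_+$ is dual to the space whose lines are chosen by $d_-$. The relations of $\BQ$ give the same recursion as a spanning statement.

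In the {\bf third step} we descend from level one to level zero, and show that the kernel of $d_-$ is accounted for by a single relation at level two.

Several ingredients have antecedents. The lemma behind \eqref{eq: recursion} is a $K$-theoretic relative of the projectivization formula of Jiang and Leung \cite{JL,J}. The spanning argument is modelled on the special elements of \cite[Section 5]{GGS1}. The descent argument follows Gillet \cite{Gi}. The longer relations of $\BQ$ resemble those of Webster's weighted KLR algebras \cite{W}.

\subsection{Future Directions}

We leave the following questions open.
\begin{enumerate}
\item Quivers give only symmetric Cartan matrices. What is $\BQ$ in the non-symmetric case?
\item When $Q$ has loops, our integral form is the nilpotent one, not the semi-nilpotent form of \cite{N2}. Does a version of $\BQ$ with partial flags recover the latter?
\item We do not construct a double of $\BQ$. Is there one that acts on parabolic quiver varieties?
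\item Does \eqref{eq: recursion} lift to a semiorthogonal decomposition, and $\BQ$ to a $2$-category?
\end{enumerate}

\section{The $K$-Theoretic Hall Algebra}

\subsection{Conventions}

Put $t_e=\hbar/q_e$, and for $i,j\in I$ define
\[
\br{x,y}=1-\frac yx,\qquad P_{ij}(x,y)=\prod_{e:j\to i}\Big(1-q_e\frac yx\Big).
\]
On Laurent polynomials in $z_1,\dots,z_k$, let $s_r$ exchange $z_r$ and $z_{r+1}$, and let $\partial_rf=(s_rf-f)/\br{z_r,z_{r+1}}$.

Our stacks are disjoint unions of quotients of complex quasi-projective schemes by linear algebraic groups. We write $K(\cX)$ for the Grothendieck group of $\TT$-equivariant coherent sheaves and $K_n(\cX)$ for the higher groups. We freely use d\'evissage, localization sequences, homotopy invariance and the projective bundle theorem \cite{Th,CG}. Classes on a closed substack of a smooth stack are viewed as classes with supports, so they can be multiplied and pulled back along maps of smooth stacks.

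For a vector bundle $E$, put $\eu(E)=\sum(-1)^r\wedge^rE^*$ and $\sdet E=(-1)^{\operatorname{rk}E}\det E$. Then $\sdet(E)\eu(E)=\eu(E^*)$. For a section $v$ of $E$ on $\cX$, the \emph{twisted Gysin map}
\[
v^\dagger:K(\cX)\to K(\{v=0\})
\]
is the tensor product with the Koszul complex of $v$, times $\sdet E$. Its composite with the pushforward to $\cX$ is multiplication by $\eu(E^*)$. Gysin maps commute with each other, with flat pullback, with proper pushforward, and with products by classes with supports. They are multiplicative in short exact sequences of bundles.

\subsection{Parabolic Stacks}\label{sec: stacks}

Consider an $I$-graded vector space $N$ with maps $X_e:N_i\to N_j$ and $Y_e:N_j\to N_i$ for each arrow $e:i\to j$. It is a \emph{preprojective module} if $\mu=\sum_e[X_e,Y_e]$ vanishes. It is \emph{nilpotent} if it is an iterated extension of one-dimensional modules on which all arrows act by zero. We write $\soc_iN\subset N_i$ for the subspace killed by all arrows, and $\soc N=\bigoplus_i\soc_iN$.

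The torus acts so that $X_e$ is a section of $q_e^{-1}\Hom(N_i,N_j)$, while $Y$ and $\mu$ are sections of $\sY(N,N)$ and $\sM(N,N)$, where
\[
\sY(A,B)=\bigoplus_{e:i\to j}t_e^{-1}\Hom(A_j,B_i),\qquad \sM(A,B)=\bigoplus_i\hbar^{-1}\Hom(A_i,B_i).
\]

\begin{definition}
For $\bj=(j_1,\dots,j_k)$, let $\cE_{\bj}$ be the smooth stack of triples $(N,X,Y)$ with a graded flag $0=F_0\subset\dots\subset F_k=F\subset N$ such that $F_r/F_{r-1}$ is a line at the vertex $j_r$ and
\[
XF_r\subset F_{r-1},\qquad YF=0.
\]
Let $\Lambda_{\bj}\subset\cE_{\bj}$ be the closed substack of nilpotent preprojective modules. We put $V_{\bj}=K(\Lambda_{\bj})$, graded by the \emph{degree} $\dim N$, and let $z_r$ be the class of $F_r/F_{r-1}$.
\end{definition}

Note that $\mu$ vanishes on $F$ everywhere on $\cE_{\bj}$.

Given $\mathbf f\in\Z_{\ge0}^I$, add to $Q$ a vertex $\infty$ and $f_i$ arrows $\infty\to i$, and fix $N_\infty=\C$. The \newword{parabolic quiver variety} $\mathfrak M_{\bj}(\mathbf f)$ is defined like $\Lambda_{\bj}$, with ``nilpotent'' replaced by ``generated by $N_\infty$''. The letters of $\bj$ still lie in $I$. For the empty word this is the union of the Nakajima quiver varieties with framing $\mathbf f$.

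Fix adjacent positions $r,r+1$ with letters $i,j$. The \newword{split locus} $\iota:\cE^\circ_{\bj}\to\cE_{\bj}$ is defined by $XF_{r+1}\subset F_{r-1}$. It is the zero locus of a regular section with Euler class $P_{ij}(z_r,z_{r+1})$. Put $\Lambda^\circ_{\bj}=\Lambda_{\bj}\cap\cE^\circ_{\bj}$ and $V^\circ_{\bj}=K(\Lambda^\circ_{\bj})$. On the split locus, the map $\rho$ that forgets $F_r$ is a $\PP^1$-bundle if $i=j$ and an isomorphism otherwise. We define
\[
\sigma=\rho^*\rho_*:V^\circ_{\bj}\to V^\circ_{s_r\bj}.
\]
On Laurent polynomials, $\sigma$ acts as $s_r$ if $i\ne j$ and as $1+\partial_r$ if $i=j$.

\subsection{The Hall Product}

Let $\alpha\in V_{\bj}$ and $\beta\in V_0$. Consider the stack of points of $\cE_{\bj}$ together with a subspace $F\subset N'\subset N$ stable under $X$ and $Y$. Pull back $\alpha\boxtimes\beta$ along the smooth map $(N',N/N')$. On the preimage of $\Lambda_{\bj}\times\Lambda_0$, the map $\mu$ is a section of $\sM(N/N',N')$. Apply $\mu^\dagger$, multiply by $\sdet\sY(N'/F,N/N')$, and push forward by forgetting $N'$. The result is $\alpha*\beta\in V_{\bj}$.

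For the empty word this is the product of \cite{SV,YZ} with the customary line bundle twist, and $\cA_Q=(V_0,*)$.

\subsection{A Duality Lemma}

Let $g:E\to E'$ be a map of vector bundles on a stack $S$, and let $\lambda$ be the tautological line bundle on $B\C^*$. Define
\[
Z=\{v\in E\otimes\lambda: gv=0\}\to S\times B\C^*,\qquad \PP=\{\text{lines }L\subset E'^*:g^*L=0\}\to S.
\]
Let $\Psi_1:K(S)[\lambda^{\pm1}]\to K(Z)$ be the pullback to $E\otimes\lambda$ followed by $(gv)^\dagger$. Over $\PP$, the section $gv$ lies in the subbundle $L^\perp\otimes\lambda$ of $E'\otimes\lambda$. Let $\Psi_2:K(\PP)\to K(Z)$ be the pullback to $E\otimes\lambda$, followed by $(gv)^\dagger$ for this subbundle and by the pushforward forgetting $L$.

\begin{lemma}\label{lem: duality}
The map $(\Psi_1,\Psi_2):K(S)[\lambda^{\pm1}]\oplus K(\PP)\to K(Z)$ is an isomorphism.
\end{lemma}

\begin{proof}
We prove this for all $K_n$. Both maps are compatible with the localization sequences of closed substacks of $S$. By the five lemma, we may assume that $S$ is reduced and $g$ has constant rank. Let $C=\operatorname{coker}g$. Then $Z$ is a vector bundle, so $K_n(Z)=K_n(S)[\lambda^{\pm1}]$, and $\PP$ is the bundle of lines in $C^*$. Up to the common unit $\sdet(\operatorname{im}g\otimes\lambda)$, the excess intersection formula gives
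\[
\Psi_1(\alpha)=\alpha\cdot\eu((C\otimes\lambda)^*),\qquad \Psi_2(\beta)=\pr_*\big(\beta\cdot\eu(\Hom(\lambda,C^*/L))\big),
\]
where $\pr:\PP\to S$. The polynomial $\eu((C\otimes\lambda)^*)$ in $\lambda$ has constant term $1$, so $\Psi_1$ is injective. By the projective bundle theorem, the substitution $\lambda\mapsto L$ identifies its cokernel with $K_n(\PP)$. On $\PP\times_S\PP$, the class $\eu(\Hom(L_2,C^*/L_1))$ is the class of the diagonal. Hence $\Psi_2$ induces the identity from $K_n(\PP)$ to this cokernel.
\end{proof}

\section{The Algebra $\BQ$}

\subsection{Definition of $\BQ$}

For each $\bj\in I^k$ take a copy $R_{\bj}$ of $\Bbbk[z_1^{\pm1},\dots,z_k^{\pm1}]$. If $(j_r,j_{r+1})=(i,j)$, define $\tau_r:R_{\bj}\to R_{s_r\bj}$ by
\begin{equation}\label{eq: tau}
\tau_r=\begin{cases}P_{ji}(z_r,z_{r+1})\,s_r&\text{if }i\ne j,\\ P_{ii}(z_r,z_{r+1})\,\partial_r&\text{if }i=j.\end{cases}
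\end{equation}
The \newword{KLR algebra} $\cH_k$ is the algebra of operators on $\bigoplus_{\bj}R_{\bj}$ generated by the projections $\e_{\bj}$, the $z_r^{\pm1}$ and the $\tau_r$. It is the multiplicative version of the algebra of \cite{KL,R}. Writing $R$ for the Laurent polynomials, we have
\begin{equation}\label{eq: KLR}
\tau_rR\subset R\tau_r+R,\qquad \tau_rR\tau_r\subset R\tau_r+R
\end{equation}
at each word. For equal letters, the second inclusion holds because the image of $\partial_r$ consists of $z_r$ times $s_r$-symmetric polynomials. For the same reason,
\begin{equation}\label{eq: nilHecke}
\partial_rf\partial_r=\partial_rh\quad\text{for some $s_r$-symmetric $h$ depending on $f\in R$.}
\end{equation}

We use four variables $x,y,a,b$ to place dots on a path $\gamma$ that starts at level $k$. The variables $x,y$ act at the target and $a,b$ act at the source:
\[
x^my^na^pb^r\cdot\gamma:=z_1^mz_2^n\,\gamma\,(\hbar z_{k-1})^p(\hbar z_k)^r.
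\]

\begin{definition}\label{def: BQ}
The algebra $\BQ$ is generated over $\Bbbk$ by the algebras $\cH_k$ $(k\ge0)$, with all the $\e_{\bj}$ orthogonal, and by arrows
\[
d_+^i:\bn\to i\bn,\qquad d_-^j:\bn j\to\bn,\qquad \varphi^{ij}:\bn j\to i\bn
\]
for all words $\bn$ and all $i,j\in I$. Paths are composed from right to left. In the following relations, $k$ is the level of the source and $\delta=\delta_{ij}$.

\smallskip\noindent
(B1) Whenever positions $r$, respectively $r$ and $r+1$, lie in $\bn$, we have for $h=z$, respectively $h=\tau$:
\[
h_{r+1}d_+^i=d_+^ih_r,\qquad h_rd_-^j=d_-^jh_r,\qquad h_{r+1}\varphi^{ij}=\varphi^{ij}h_r.
\]
(B2) For $k\ge0$, respectively $k\ge2$:
\[
\tau_1d_+^id_+^j=(1-\delta)P_{ji}(x,y)\cdot d_+^jd_+^i,\qquad d_-^jd_-^i\tau_{k-1}=(1-\delta)P_{ij}(a,b)\cdot d_-^id_-^j.
\]
(B3) For $k\ge1$:
\[
d_+^id_-^j=\br{b,x}^\delta\cdot\varphi^{ij},\qquad d_-^jd_+^i=P_{ji}(b,x)\cdot\varphi^{ij}.
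\]
(B4) For $k\ge2$, respectively $k\ge1$:
\begin{align*}
(b/x)^\delta\cdot\varphi^{ii}d_-^j\tau_{k-1}&=d_-^j\varphi^{ii}+\frac{P_{ji}(a,b)-P_{ji}(a,x)}{\br{b,x}}\cdot\varphi^{ij}d_-^i,\\
(b/x)^\delta\cdot\tau_1d_+^j\varphi^{ii}&=\varphi^{ii}d_+^j+\frac{P_{ij}(x,y)-P_{ij}(b,y)}{\br{b,x}}\cdot d_+^i\varphi^{ji}.
\end{align*}
(B5) For $k\ge2$ and $i\ne j$, with $G(v)=P_{ij}(a,v)P_{ji}(v,y)$:
\[
\tau_1\varphi^{ii}\varphi^{jj}-\varphi^{jj}\varphi^{ii}\tau_{k-1}=\frac{G(x)-G(b)}{\br{b,x}}\cdot d_+^j\varphi^{ii}d_-^j.
\]
(B6) For $k\ge2$ and $i=j$, omitting the superscripts:
\[
\tau_1\varphi^2-\varphi^2\tau_{k-1}=\big(\bar P(a,b)-\bar P(x,y)\big)\cdot\varphi^2+ab\,\Gamma\cdot d_+\varphi d_-.
\]
Here $\bar P(x,y)=(P_{ii}(x,y)-P_{ii}(1,1))/\br{x,y}$, and $\Gamma$ is the third divided difference of $vG(v)$:
\[
\Gamma=\sum_{v\in\{x,y,a,b\}}\frac{vG(v)}{\prod_{v'\ne v}(v-v')},\qquad G(v)=P_{ii}(a,v)P_{ii}(v,y).
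\]
\end{definition}

All the coefficients are Laurent polynomials over $\Bbbk$. The algebra is graded by giving $d_+$ and $\varphi$ degree one and the other generators degree zero.

\begin{remark}
By (B3) we have $\varphi^{ij}=d_+^id_-^j$ for $i\ne j$, and $\varphi^{ii}=d_-^id_+^i$ if there is no loop at $i$. So $\varphi$ is a new generator only at vertices with loops.
\end{remark}

\subsection{The Jordan Quiver}

We take $\Bqt$ with the presentation of \cite{CGM} and with invertible $z_r$, as recalled in \cite[Section 3.1]{GGS1}. It is generated by affine Hecke algebras, with $(T_r-1)(T_r+q)=0$ and $z_{r+1}=q^{-1}T_rz_rT_r$, and by $d_\pm$. The $z_r$ and $T_r$ pass through $d_\pm$ as in (B1). With $\phi=(d_+d_--d_-d_+)/(q-1)$, the other relations are
\begin{gather}
T_1d_+^2=d_+^2,\qquad d_-^2T_{k-1}=d_-^2,\label{eq: J1}\\
z_1(qd_+d_--d_-d_+)=qt(d_+d_--d_-d_+)z_k,\label{eq: J2}\\
q\phi d_-=d_-\phi T_{k-1},\qquad T_1\phi d_+=qd_+\phi.\label{eq: J3}
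\end{gather}

\begin{proof}[Proof of Theorem \ref{thm: jordan}]
Here $P(x,y)=1-qy/x$, and $T_r=1+\tau_r$ is the Demazure--Lusztig operator. The polynomial representation of the affine Hecke algebra is faithful, so $\cH_k$ is that algebra. Relation (B2) is \eqref{eq: J1}. Relation (B3) is equivalent to
\[
\varphi=\frac{qd_+d_--d_-d_+}{q-1}=\phi+d_+d_-\qquad\text{and}\qquad\phi=(x/b)\cdot\varphi.
\]
The first equation defines $\varphi$, and the second is then \eqref{eq: J2}. Relation (B1) for $\varphi$ follows from (B1) for $d_\pm$.

After multiplication by $x/b$, relation (B4) reads
\[
\varphi d_-\tau_{k-1}=d_-\phi-q\phi d_-,\qquad \tau_1d_+\varphi=\phi d_+-qd_+\phi.
\]
By (B2) we may replace $\varphi$ by $\phi$ on the left-hand sides. Since $\tau_r+q=qT_r^{-1}$, these equations are \eqref{eq: J3}.

It remains to derive (B6) in $\Bqt$. Here $\bar P=q$ and $\Gamma=0$, so (B6) says $T_1\varphi^2=\varphi^2T_{k-1}$. Put $\Omega=d_+\phi d_-$. Expanding $(\phi+d_+d_-)^2$ with \eqref{eq: J3} gives
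\[
\varphi^2=\phi^2+d_+^2d_-^2+\big(T_1\Omega+\Omega T_{k-1}+(q-1)\Omega\big).
\]
Each of the three summands intertwines $T_{k-1}$ with $T_1$. This holds for the first by \cite[Lemma 3.1.11]{CGM}, for the second by \eqref{eq: J1}, and for the third by the quadratic relation.
\end{proof}

\section{Verification of the Relations in $K$-Theory}\label{sec: relations}

In this section we prove Theorem \ref{thm: action}. We treat $\Lambda_{\bj}$ first and the framed case at the end.

\subsection{Crossings}

On $V_{\bj}$, with letters $i,j$ at positions $r,r+1$, define
\begin{equation}\label{eq: geometric tau}
\tau_r=\iota_*(\sigma-\delta_{ij})\iota^*.
\end{equation}

\begin{lemma}\label{lem: KLR}
The operators $z_r$ and $\tau_r$ define an action of $\cH_k$ on $\bigoplus_{\bj\in I^k}V_{\bj}$.
\end{lemma}

\begin{proof}
Let $\cX$ be the stack of $k$-dimensional representations $(F,X)$ of $Q$. Let $\widetilde\cX\to\cX$ add a full graded flag with $XF_r\subset F_{r-1}$. Then $\bigsqcup\cE_{\bj}$ is the base change of $\widetilde\cX$ along a smooth map $\cE\to\cX$, where $\cE$ remembers $F$ but not the flag. Moreover $\bigsqcup\Lambda_{\bj}$ is the preimage of a closed substack of $\cE$. So the convolution algebra $K(\widetilde\cX\times_\cX\widetilde\cX)$ acts on $\bigoplus V_{\bj}$, and $z_r,\tau_r$ are given by elements of it.

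These elements act on $K(\widetilde\cX)=\bigoplus R_{\bj}$ by \eqref{eq: tau}. That action of the convolution algebra is faithful, by the argument of \cite[Section 7.6]{CG}. Indeed, the fibre product is stratified by vector bundles over the orbits of pairs of flags, so its $K$-theory is free over the representation ring of the group. After localization it becomes a matrix algebra, because the maximal torus fixes only the representation $X=0$.
\end{proof}

\subsection{Local Kernels}

Fix words $\bu,\bn,\bw$. Let $\cC$ be the stack of $(N,X,Y)$ with a flag of type $\bu\bn\bw$, whose members at the ends of the three subwords are $U\subset F'\subset F$, such that
\[
XF_r\subset F_{r-1},\qquad YF'=0,\qquad YF\subset U.
\]
Put $W=F/F'$. Let $\cL=\cL_{\bu,\bw}$ be the stack of flagged spaces $U,W$ of types $\bu,\bw$, with strictly triangular $X_U,X_W$ and a point $Y$ of $\sY(W,U)$. There are maps
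\[
p:\cC\to\cE_{\bn\bw},\qquad \pi:\cC\to\cE_{\bu\bn},\qquad \ell:\cC\to\cL.
\]
Here $p$ takes the quotient by $U$ and $\pi$ forgets the steps beyond $F'$. The maps $p$ and $\ell$ are smooth, and $\pi$ is proper. Define the \newword{local model}
\[
\cZ=\cZ_{\bu,\bw}=\Big\{\sum_e(X_{U,e}Y_e-Y_eX_{W,e})=0\Big\}\subset\cL.
\]
On $p^{-1}(\Lambda_{\bn\bw})$ the map $\mu$ sends $N/F'$ to $U$, and its restriction to $W$ is the equation of $\cZ$. Hence on $p^{-1}(\Lambda_{\bn\bw})\cap\ell^{-1}(\cZ)$ it is a section of $\sM(N/F,U)$. For a \newword{kernel} $\kappa\in K(\cZ)$ we define
\[
\Phi(\kappa):V_{\bn\bw}\to V_{\bu\bn},\qquad \Phi(\kappa)\alpha=\pi_*\Big(\sdet\sY(W,N/U)\cdot\mu^\dagger(p^*\alpha\cdot\ell^*\kappa)\Big).
\]
The same definition applies if adjacent positions inside $\bu$, $\bn$ or $\bw$ are required to be split.

If $\bu$ or $\bw$ is empty, if both have length one, or if both are split of length two, then $\cZ=\cL$. We let
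\[
d_+^i,\quad d_-^j,\quad \varphi^{ij}
\]
act as $\Phi(1)$ for $(\bu,\bw)=(i,0)$, $(0,j)$, $(i,j)$ respectively.

The ring $K(\cL)$ consists of Laurent polynomials in the lines of $U$ and $W$. When the lengths are at most two, we call the lines of $U$ by the names $x,y$, and $\hbar$ times the lines of $W$ by the names $a,b$. A single line is called $x$, respectively $b$. We write $\bar\kappa$ for the image of $\kappa$ in $K(\cL)$. The operators $\iota^*,\iota_*,\sigma$ act on kernels too, and on $\bar\kappa$ they act by the formulas of Section \ref{sec: stacks}.

\begin{lemma}\label{lem: rules}
a) We have $\Phi(f\kappa)=f\cdot\Phi(\kappa)$. The operators $z_r,\iota^*,\iota_*,\sigma$ at positions in $\bn$ commute with $\Phi(\kappa)$.

b) At positions in $\bu$, we have $h\Phi(\kappa)=\Phi(h\kappa)$ for $h=\iota^*,\iota_*,\sigma$. At positions in $\bw$,
\[
\Phi(\kappa)\iota^*=\Phi(\iota_*\kappa),\qquad\Phi(\kappa)\iota_*=\Phi(\iota^*\kappa),\qquad\Phi(\kappa)\sigma=\Phi(\sigma\kappa).
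\]
In particular, $\tau$ on either side of $\Phi(\kappa)$ acts on $\bar\kappa$ by \eqref{eq: tau}.

c) Let $\kappa$ and $\kappa'$ be kernels for $(\bu,\bn'\bw',\bw)$ and $(\bu',\bu\bn',\bw')$. Then $\Phi(\kappa')\Phi(\kappa)=\Phi(\kappa'')$ for a kernel $\kappa''$ on $\cZ_{\bu'\bu,\bw'\bw}$ with
\begin{equation}\label{eq: composition}
\bar\kappa''=\bar\kappa'\,\bar\kappa\prod_{u\in U,\,w\in W'}P_{ji}(\hbar w,u)\prod_{u\in U',\,w\in W}\br{\hbar w,u}^{\delta_{ij}}.
\end{equation}
Here $u$ and $w$ run over the lines of the flags, and $i$ and $j$ are their letters.

d) We have $\Phi(\kappa)(\alpha*\beta)=(\Phi(\kappa)\alpha)*\beta$ for $\beta\in V_0$.
\end{lemma}

\begin{proof}
a), b) The first formula is the projection formula. The split locus in $\cC$ is the transversal preimage of the split locus under $p$ and $\pi$ for positions in $\bn$, under $\pi$ and $\ell$ for positions in $\bu$, and under $p$ and $\ell$ for positions in $\bw$. In each case $\rho$ is compatible with these two maps by base change, and the third map factors through $\rho$. The twist and the section $\mu$ do not depend on the forgotten line. So base change and the projection formula give all the identities. For the last one, they reduce to
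\[
\rho_*(\kappa\cdot\rho^*\rho_*\alpha)=\rho_*\kappa\cdot\rho_*\alpha=\rho_*(\rho^*\rho_*\kappa\cdot\alpha).
\]

c) Let $\cC''$ be the stack for $(\bu'\bu,\bn',\bw'\bw)$, with spaces $U''\supset U'$ and $W''\supset W'$, so that $U=U''/U'$ and $W=W''/W'$. The fibre product of the two correspondences is the substack of $\cC''$ where the block $W'\to U$ of $Y$ vanishes. It is the preimage of a linear substack $\cL_1\subset\cL_{\bu'\bu,\bw'\bw}$.

On $\cL_1$ the local equation is block triangular, and its diagonal blocks are the equations of the two given local models. Multiply the pullbacks of $\kappa'$ and $\kappa$ to $\cL_1$. Apply the twisted Gysin map of the remaining block $\sM(W,U')$, multiply by $\sdet\sY(W',U)$, and push forward. This defines $\kappa''$. Its image is $\bar\kappa'\bar\kappa\,\eu(\sY(W',U)^*)\,\eu(\sM(W,U')^*)$, which is \eqref{eq: composition}.

By flat base change, $\Phi(\kappa')\Phi(\kappa)$ is computed on the fibre product. Let $F$ be the last member of the flag there, and write $F_1\subset F$ for the member with $F/F_1=W$. The Gysin maps used are those of $\sM(N/F,U)$ and $\sM(N/F_1,U')$. Their sum is $\sM(N/F,U'')+\sM(W,U')$. The twists satisfy
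\[
\sY(W,N/U'')+\sY(W',N/U')=\sY(W'',N/U'')+\sY(W',U).
\]
Since Gysin maps commute and are multiplicative, the composite is $\Phi(\kappa'')$.

d) Both sides are computed on the stack of points of $\cC$ with a stable subspace $N'\supset F$. On both sides the Gysin maps add up to $\sM(N/N',N')+\sM(N'/F,U)$, and the twists add up to $\sY(N'/F',N/N')+\sY(W,N'/U)$.
\end{proof}

\begin{lemma}\label{lem: injective}
Let $\bu$ and $\bw$ have length at most two, with $\bu$ possibly split. Then $\kappa\mapsto\bar\kappa$ is injective on $K(\cZ_{\bu,\bw})$.
\end{lemma}

\begin{proof}
By homotopy invariance we may replace the Borel subgroups by their tori. We induct on the length of $\bu$; for the empty word, $\cZ=\cL$. Write $\bu=i\bu'$. Let $\cZ'\subset\cL'$ be the model for $(\bu',\bw)$, with coordinates $(X_W,Y')$ and equation $\sum_eY'_eX_{W,e}=0$. Put $R'=K(\cL')$. By induction, $K(\cZ')$ is torsion free over $R'$.

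The local equation is linear in the components of $X_U$ and $Y$ with values in the first line of $U$. So Lemma \ref{lem: duality} applies with $S=\cZ'$ and $E'=\hbar^{-1}W_i^*$, and gives
\[
K(\cZ)\simeq K(\cZ')[x^{\pm1}]\oplus K(\PP).
\]
Here $\PP$ parametrizes points of $\cZ'$ with a line $L\subset W_i$ such that $X_WL=0$ and, unless $\bu$ is split, $Y'L=0$. Let $W^1$ be the first line of the flag in $W$. The stack $\PP$ has two parts, either of which may be empty.
\begin{itemize}
\item The closed part $L=W^1$ is $\cZ'$ if $\bu$ is split. Otherwise it is the linear subspace $Y'W^1=0$ of $\cL'$, since $X_WW\subset W^1$.
\item On the open part $L\ne W^1$ we have $X_W=0$. This part is a vector bundle over a point or an affine line.
\end{itemize}
The groups $K_n$ of the open part come from those of a point, so the localization sequence is short exact. Hence $K(\PP)$, and therefore $K(\cZ)$, is torsion free over $R'$.

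Finally, let $h:\cL_0\to\cL$ be the fibre over the origin of $\cL'$. It is contained in $\cZ$. So $h^*\kappa\in K(\cL_0)\simeq K(\cL)$ is $\bar\kappa$, and $h_*h^*\kappa=\eu(\cL')\kappa$ in $K(\cZ)$. If $\bar\kappa=0$, then $\kappa$ is killed by the nonzero element $\eu(\cL')\in R'$, and so $\kappa=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: action}}

Relation (B1) is Lemma \ref{lem: rules}(a). By Lemmas \ref{lem: rules} and \ref{lem: injective}, it suffices to check the other relations on the polynomials $\bar\kappa$. The paths $d_+d_+$ and $d_-d_-$ have kernel $1$, which gives (B2). Relation (B3) is a case of \eqref{eq: composition}. The same formula gives the following kernels, with $\delta=\delta_{ij}$:
\begin{equation}\label{eq: table}
\begin{array}{c|c@{\qquad\quad}c|c}
d_-^j\varphi^{ii}&P_{ji}(a,x)&\varphi^{ii}d_+^j&P_{ij}(b,y)\\[2pt]
\varphi^{ij}d_-^i&\br{b,x}&d_+^i\varphi^{ji}&\br{b,x}\\[2pt]
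\varphi^{ii}d_-^j&\br{b,x}^\delta&d_+^j\varphi^{ii}&\br{b,x}^\delta\\[2pt]
\varphi^{ii}\varphi^{jj}&P_{ij}(a,y)\br{b,x}^\delta&d_+^j\varphi^{ii}d_-^j&\br{b,x}\br{b,y}^\delta\br{a,x}^\delta
\end{array}
\end{equation}

The operator $\partial$, in either $(x,y)$ or $(a,b)$, sends $\br{b,x}$ to $x/b$. So the left-hand sides of (B4) have kernels $P_{ji}(a,b)$ and $P_{ij}(x,y)$. By \eqref{eq: table} the right-hand sides do too.

For $i\ne j$, the paths $\tau_1\varphi^{ii}\varphi^{jj}$ and $\varphi^{jj}\varphi^{ii}\tau_{k-1}$ have kernels $G(x)$ and $G(b)$. This gives (B5).

For (B6), let $\kappa=P_{ii}(a,y)\br{b,x}$ and $c=P_{ii}(1,1)$. Move the term with $\bar P$ to the left-hand side. That side then has kernel
\[
\frac{G(x)\br{b,y}-c\kappa}{\br{x,y}}-\frac{G(b)\br{a,x}-c\kappa}{\br{a,b}}.
\]
The right-hand side has kernel $-b^{-1}(x-a)(x-b)(y-b)\,\Gamma$. In it, the terms $v=x$ and $v=b$ of $\Gamma$ give the two terms above that contain $G$. Since $G(y)=G(a)=cP_{ii}(a,y)$, the terms $v=y$ and $v=a$ give
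\[
c\kappa\left(\frac{y(x-a)}{(y-x)(y-a)}-\frac{a(y-b)}{(a-y)(a-b)}\right)=c\kappa\left(\frac1{\br{a,b}}-\frac1{\br{x,y}}\right).
\]
This proves (B6).

In the framed case, we first let the operators act on all framed preprojective modules with flags. Nilpotency was used only as a support condition, and the local models do not involve the vertex $\infty$, so the relations still hold. If $N$ is generated by $N_\infty$, then so is $N/U$. Hence the operators descend to the $K$-theory of the open substacks $\mathfrak M_{\bj}(\mathbf f)$.\qed

\section{The Spherical Subalgebra}

Put $B_{\bj}=\e_{\bj}\BQ\e_0$ and define
\[
\theta:B_{\bj}\to V_{\bj},\qquad\theta(\xi)=\xi\cdot1.
\]
We show that $\theta$ is bijective by induction on the degree. Sections \ref{sec: special} and \ref{sec: recursion} reduce the positive levels to lower degree. Section \ref{sec: descent} reduces level zero to levels one and two. One ingredient, Proposition \ref{prop: split}, is proved at the end.

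\subsection{Special Elements}\label{sec: special}

\begin{proposition}\label{prop: span}
We have $B_{i\bj}=\sum_{m\in\Z}z_1^md_+^iB_{\bj}+\varphi^{ii}B_{\bj i}$.
\end{proposition}

\begin{proof}
Let $B'$ be the sum of the right-hand sides over all $i$ and $\bj$. A path from $0$ to a positive level has a last arrow of type $d_+$ or $\varphi$. After it come only dots, crossings, and arrows $d_-$ with target of positive level. Recall that $\varphi^{ij}=d_+^id_-^j$ for $i\ne j$. So it suffices to show that the degree $n$ part of $B'$ is stable under these three kinds of operators. We may assume the proposition in degree $n-1$.

{\bf Case 1: dots.} For $z_r$ with $r>1$, use (B1). For $z_1^{\pm1}$, relation (B3) gives
\[
x\cdot\varphi^{ii}=b\cdot\varphi^{ii}-b\cdot d_+^id_-^i,\qquad x^{-1}\cdot\varphi^{ii}=b^{-1}\cdot\varphi^{ii}+x^{-1}\cdot d_+^id_-^i.
\]

{\bf Case 2: $d_-$ with target of positive level.} It commutes with $z_1$. Now $d_-d_+\xi\in B'$ by (B3), and $d_-\varphi^{ii}\xi\in B'$ by the first relation in (B4). Here and below, Case 1 absorbs the coefficients.

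{\bf Case 3: crossings.} For $\tau_r$ with $r>1$, use (B1). For $\tau_1$, by \eqref{eq: KLR} it suffices to treat $\tau_1d_+\xi$ and $\tau_1\varphi^{ii}\xi$, where $\xi$ has degree $n-1$ and positive level. Expand $\xi$ by induction, and move the dots to the left by (B1) and \eqref{eq: KLR}. Four types of elements remain:
\[
\tau_1d_+d_+\xi',\qquad\tau_1d_+^j\varphi^{ii}\xi',\qquad\tau_1\varphi^{ii}\varphi^{jj}\xi',\qquad\tau_1\varphi^{ii}d_+^j\xi'.
\]
The first lies in $B'$ by (B2), the second by the second relation in (B4), and the third by (B5) or (B6). For the fourth, the second relation in (B4) writes $\varphi^{ii}d_+^j\xi'$ as a sum of elements $f\tau_1d_+^j\varphi^{ii}\xi''$ and $fd_+^i\varphi^{ji}\xi''$, with $f$ a Laurent polynomial. By \eqref{eq: KLR}, applying $\tau_1$ to these leads back to the first two types and to elements of $B'$.
\end{proof}

\subsection{The Recursion}\label{sec: recursion}

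\begin{proposition}\label{prop: recursion}
The following map is an isomorphism:
\[
V_{\bj}[z^{\pm1}]\oplus V_{\bj i}\to V_{i\bj},\qquad(\alpha z^m,\beta)\mapsto z_1^md_+^i\alpha+\varphi^{ii}\beta.
\]
\end{proposition}

\begin{proof}
A point of $\Lambda_{i\bj}$ is an extension of a point $(N',F'_\bullet)$ of $\Lambda_{\bj}$ by a line $\lambda$ at the vertex $i$. The choice of a graded splitting is an affine bundle, so it does not change $K$-theory. Given a splitting, the extension consists of maps
\[
\xi_e:N'_l\to\lambda\quad(e:l\to i),\qquad\eta_e:(N'/F')_l\to\lambda\quad(e:i\to l),
\]
which are the new components of $X$ and $Y$. Nilpotency is automatic, and the equation $\mu=0$ becomes
\[
g(\xi,\eta):=\sum_{e:l\to i}\xi_eY'_e-\sum_{e:i\to l}\eta_eX'_e=0\quad\text{in }\hbar^{-1}\Hom((N'/F')_i,\lambda).
\]
This is the situation of Lemma \ref{lem: duality} with $S=\Lambda_{\bj}$.

A line $L\subset(N'/F')_i$ is killed by $g^*$ exactly when $Y'L=0$ in $N'$ and $X'L=0$ in $N'/F'$. These are the conditions for $L$ to extend the flag by one step. Thus $\PP=\Lambda_{\bj i}$. By definition, $\Psi_1(\alpha\lambda^m)=z_1^md_+^i\alpha$ and $\Psi_2(\sdet\sY(L,N')\,\beta)=\varphi^{ii}\beta$. The twist is invertible, so the lemma applies.
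\end{proof}

\subsection{Descent to Level Zero}\label{sec: descent}

Write $V_{(1)}=\bigoplus_iV_i$, $V_{(2)}=\bigoplus_{i,j}V_{ij}$ and $V^\circ=\bigoplus_{i,j}V^\circ_{ij}$.

\begin{proposition}\label{prop: descent}
In every positive degree, the following sequence is exact:
\[
V^\circ\xrightarrow{\ d_-\iota_*(\sigma-1)\ }V_{(1)}\xrightarrow{\ d_-\ }V_0\to0.
\]
\end{proposition}

\begin{proof}
Multiplying each $V_{\bj}$ by the unit $\sdet\sY(F,N)$ turns $d_-$ into the plain pushforward and commutes with $\iota_*$ and $\sigma$. So we ignore the twist. The sequence is a complex because $d_-d_-\iota_*$ factors through $\rho_*$, and $\rho_*\sigma=\rho_*$. It also makes sense over any locally closed substack of $\Lambda_0$.

First let $S$ be a reduced stratum on which every $\soc_iN$ has constant rank. Since $N$ is nilpotent and nonzero, we can fix $j$ with $\soc_jN\ne0$. Over $S$, the stack $\Lambda_i$ is the projective bundle $\pr_i:\PP_i\to S$ of lines in $\soc_iN$. Hence $\bigoplus_iK_n(\PP_i)\to K_n(S)$ is surjective for all $n$.

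Let $\gamma\in K(\PP_i)$. We claim that $\gamma\equiv\pr_j^*\pr_{i*}\gamma$ modulo the image of the first map. This is trivial if $i=j$ and $\soc_jN$ has rank one. Otherwise let $\beta$ be the pullback of $\gamma$ to $\Lambda^\circ_{ij}|_S$. Then $d_-\iota_*\beta=\gamma$, and we show that $d_-\iota_*\sigma\beta=\pr_j^*\pr_{i*}\gamma$.
\begin{itemize}
\item If $i\ne j$, this holds because $\Lambda^\circ_{ij}|_S=\PP_i\times_S\PP_j$.
\item If $i=j$, the correspondence involved parametrizes two lines and a plane containing them. It is the fibrewise blowup of the diagonal in $\PP_j\times_S\PP_j$, whose structure sheaf pushes forward to the structure sheaf.
\end{itemize}
The claim proves exactness over $S$.

Now let $D$ be a closed union of strata and $S\subset D$ an open stratum. Put $D'=D\setminus S$, and assume exactness over $D'$. Surjectivity over $D$ follows from the localization sequence. Let $\gamma$ be a class over $D$ with $d_-\gamma=0$. Using exactness over $S$, we subtract an element in the image of the first map and assume that $\gamma$ comes from a class $\gamma'$ over $D'$. Then $d_-\gamma'$ is the boundary of an element of $K_1(S)$. Lift this element to $\bigoplus_iK_1(\PP_i)$ and subtract the boundary of the lift from $\gamma'$. This does not change $\gamma$, and now $d_-\gamma'=0$. Exactness over $D'$ finishes the proof.
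\end{proof}

The group $V^\circ$ is not one of the levels of $\BQ$. The next result, proved in Section \ref{sec: split}, lets us replace it by $V_{(2)}$.

\begin{proposition}\label{prop: split}
The group $V^\circ$ is generated by $\iota^*V_{(2)}$ under $z_1^{\pm1}$, $z_2^{\pm1}$ and $\sigma$.
\end{proposition}

\begin{corollary}\label{cor: kernel}
The kernel of $d_-:V_{(1)}\to V_0$ is spanned by the elements
\[
d_-\big(\tau_1-(1-\delta_{ij})P_{ij}(z_1,z_2)\big)\beta,\qquad\beta\in V_{ij}.
\]
\end{corollary}

\begin{proof}
For distinct letters, $\sigma$ is an involution that exchanges the dots, and $(\sigma-1)\sigma=-(\sigma-1)$. For equal letters, $\sigma-1$ acts as $\partial_1$, and \eqref{eq: nilHecke} holds on $V^\circ$ by the projective bundle theorem. In both cases Proposition \ref{prop: split} gives $(\sigma-1)V^\circ=(\sigma-1)\iota^*V_{(2)}$. By \eqref{eq: geometric tau}, the operator $\iota_*(\sigma-1)\iota^*$ equals $\tau_1-(1-\delta_{ij})P_{ij}(z_1,z_2)$ on $V_{ij}$. Now apply Proposition \ref{prop: descent}.
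\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
a) In degree zero, both sides are $\Bbbk$ for the empty word and zero otherwise. Let $n>0$ and assume that $\theta$ is bijective in degree $n-1$. The map
\[
B_{\bj}[z^{\pm1}]\oplus B_{\bj i}\to B_{i\bj}
\]
from degree $n-1$ to degree $n$ is surjective by Proposition \ref{prop: span}. Its composite with $\theta$ is bijective by Proposition \ref{prop: recursion}. Hence this map is bijective, and so is $\theta$ in degree $n$ at all positive levels.

At level zero, $\theta$ is surjective in degree $n$ by Proposition \ref{prop: descent}. Every element of $B_0$ of degree $n$ has the form $d_-\xi$ with $\xi\in\bigoplus_iB_i$. Suppose that $\theta(d_-\xi)=0$. By Corollary \ref{cor: kernel} and bijectivity at levels one and two,
\[
\xi=\sum_{i,j}d_-\big(\tau_1-(1-\delta_{ij})P_{ij}(z_1,z_2)\big)\xi_{ij}\qquad\text{for some }\xi_{ij}\in B_{ij}.
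\]
Then $d_-\xi=0$ by (B2).

c) Iterating the bijection in (a) gives $B_{\bj}=\bigoplus_\gamma\gamma B_0$, where $\gamma$ runs over the special paths ending at $\bj$. It also shows that multiplication by each $\gamma$ is injective on $B_0$.

b) By (c), the algebra $B_0$ is generated by the elements $\xi=d_-^i(\varphi^{ii})^rz_1^md_+^i$. These commute with right Hall multiplication by Lemma \ref{lem: rules}(d). Hence $\theta(\xi\xi')=\xi(1*\theta(\xi'))=\theta(\xi)*\theta(\xi')$ for all $\xi'\in B_0$, and $\theta$ is multiplicative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: main}]
a) Let $\chi_1,\dots,\chi_r$ be a basis of the characters of the torus $\TT/\TT'$. The $\TT'$-equivariant $K$-theory of $\Lambda_0$ is $K(\Lambda_0\times\TT/\TT')$. By the localization sequence, this is
\[
\cA_Q/(1-\chi_1,\dots,1-\chi_r)=\cA_Q\otimes_\Bbbk R(\TT').
\]
Now use Theorem \ref{thm: main}(b).

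b) A module that is not nilpotent has an oriented cycle with nonzero trace \cite{LP}. This trace has a nontrivial $\TT$-weight $\chi$, so $1-\chi$ kills all the $K$-groups of the open substack where it is nonzero. Hence, over the fraction field, $\cA_Q$ is the Hall algebra of all preprojective modules.

By \cite{VV,N1}, the pushforward to $\cE_0$ embeds this localized algebra in a shuffle algebra, and the image is generated in degree one. With our twist, the shuffle kernel is
\[
\zeta_{ij}(u)=\Big(\frac{1-u/\hbar}{1-u}\Big)^{\delta_{ij}}\prod_{e:i\to j}(1-q_eu)\prod_{e:j\to i}\Big(1-\frac{q_e}{\hbar u}\Big).
\]
Rescale the product of elements with dimension vectors $\mathbf n,\mathbf n'$ by
\begin{equation}\label{eq: bichar}
\prod_{e:i\to j}q_e^{-n_in'_j}.
\end{equation}
This turns $\zeta_{ij}$ into the kernel of \cite{NSS}, whose parameters $q,t_e$ are our $\hbar,q_e$. The main theorem of \cite{NSS} identifies the subalgebra generated in degree one with $\mathbf U_Q^+$.

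c) The functor is exact by Theorem \ref{thm: main}(c). Applying $\e_0$ to the induced module returns the original one by Theorem \ref{thm: main}(b).
\end{proof}

\subsection{Proof of Proposition \ref{prop: split}}\label{sec: split}

In this section the middle word $\bn$ is empty and $\bu=(i,j)$ is split. We write $\Phi^\circ$ for $\Phi$ when $\bw$ is also split or has length at most one. In these cases $\cZ=\cL$, so every Laurent polynomial is a kernel. For words of length at most one, $V^\circ_{\bw}$ means $V_{\bw}$.

\begin{lemma}\label{lem: split span}
The group $V^\circ_{\bu}$ is spanned by the images of the maps $\Phi^\circ(f):V^\circ_{\bw}\to V^\circ_{\bu}$, where $f$ is a Laurent polynomial and $\bw$ is a subword of $\bu$.
\end{lemma}

\begin{proof}
All these maps are defined over the stack $\Lambda_0$ of modules $N'=N/U$. By the right exactness of the localization sequence, it suffices to prove the lemma over a reduced stratum $S$ on which $\soc N'$ has constant dimension vector.

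The equation $\mu=0$ is linear in the extension data. Over $S$, the image of this linear map is the subbundle $\sM(N'/\soc N',U)$. So $K(\Lambda^\circ_{\bu}|_S)=K(S)[x^{\pm1},y^{\pm1}]$.

Choose $\bw$ so that $\dim W_l=\min(\dim U_l,\dim\soc_lN')$ for every vertex $l$. Then $\Lambda^\circ_{\bw}|_S$ is a bundle $\pr$ of flagged subspaces $W\subset\soc N'$. Apply $\Phi^\circ(f)$, for $f=f(x,y)$, to $\pr^*\alpha$ divided by the twist $\sdet\sY(W,N')$. Up to a fixed unit, the excess intersection formula gives
\[
f\alpha\cdot\pr_*\eu\big(\Hom(\hbar^{-1}U,\soc N'/W)\big),
\]
where $\Hom$ denotes graded maps.

We claim that the pushforward equals $1$. A vertex with $W_l=\soc_lN'$ contributes nothing. At any other vertex, $\dim W_l=\dim U_l$, and the Euler class is the class of the smooth variety
\[
\{(W_l,h):h(U_l)\subset W_l\}\subset\mathrm{Gr}\times\Hom(\hbar^{-1}U_l,\soc_lN').
\]
This variety is proper and birational over the second factor, so its structure sheaf pushes forward to the structure sheaf. Forgetting the flag inside $W_l$ also preserves the structure sheaf. This proves the claim, so we obtain every class $f\alpha$.
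\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: split}]
Let $V'\subset V^\circ$ be the subgroup generated as in the statement. For a word $\bw$ of length at most two, not required to be split, let $J_{\bu,\bw}$ be the set of kernels $\kappa$ with $\Phi(\kappa)V_{\bw}\subset V'$. We view its elements as Laurent polynomials by Lemma \ref{lem: injective}. By Lemma \ref{lem: rules}:
\begin{itemize}
\item $J_{\bu,\bw}$ is an ideal;
\item $\sigma$, acting on $x,y$, maps $J_{ij,\bw}$ to $J_{ji,\bw}$;
\item $J_{\bu,\bw}$ contains the kernels of $d_+d_+$ and of the paths in \eqref{eq: table} that go from $\bw$ to $\bu$.
\end{itemize}
We show that the maps in Lemma \ref{lem: split span} land in $V'$.

{\bf Case 1: $\bw$ is empty.} The path $d_+^id_+^j$ gives $1\in J_{\bu,0}$.

{\bf Case 2: $\bw$ has length one.} Using $\sigma$, we may assume $\bw=(j)$. The path $d_+^i\varphi^{jj}$ has kernel $\br{b,x}^{\delta_{ij}}$. Since $\partial\br{b,x}=x/b$ is a unit, we get $1\in J_{\bu,\bw}$.

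{\bf Case 3: $\bw=\bu$.} We first show that
\begin{equation}\label{eq: P in J}
P_{ij}(a,b)\in J_{ij,ij}.
\end{equation}
Suppose that $i\ne j$. The path $\varphi^{ii}\varphi^{jj}$ gives $P_{ij}(a,y)$. The path $d_+^j\varphi^{ii}d_-^j$, followed by $\sigma$, gives $\br{b,y}$. Modulo $\br{b,y}$ we have $y=b$, and \eqref{eq: P in J} follows.

Suppose that $i=j$. The path $d_+\varphi d_-$ gives $\br{b,x}\br{b,y}\br{a,x}$. Applying $\partial$ in $x,y$ gives $\br{b,x}\br{b,y}$ up to a unit. The path $\varphi^2$ gives $P_{ii}(a,y)\br{b,x}$. Hence $P_{ii}(a,b)\br{b,x}\in J_{ii,ii}$, and applying $\partial$ once more gives \eqref{eq: P in J}.

Using $\sigma$, we also get $P_{ji}(a,b)\in J_{ij,ji}$. Now $\Phi^\circ(f)$ raises the degree by two, so by induction on the degree we may assume that its argument lies in $V'$. By Lemma \ref{lem: rules}(a,b), dots and $\sigma$ on the right of $\Phi^\circ(f)$ only change $f$ and the order of the letters of $\bw$. So it remains to consider $\Phi^\circ(f)\iota^*\beta$ with $\beta\in V_{lm}$, where $(l,m)$ is $(i,j)$ or $(j,i)$. By Lemma \ref{lem: rules}(b), this element equals $\Phi\big(fP_{lm}(a,b)\big)\beta$, which lies in $V'$ by what we have just shown.
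\end{proof}

\end{document}
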